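# The optimal rate $h^{1/2}$ for explicit finite volume schemes for systems of conservation laws, without a priori bounds on the numerical solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Mathis and Seguin proved that explicit entropy-satisfying finite volume schemes on unstructured meshes converge to Lipschitz solutions at the rate $h^{1/4}$. They assume a bounded invariant set and a strengthened CFL condition. We obtain the rate $h^{1/2}$, uniformly in time, under the ordinary CFL condition, and show that it is optimal. We then remove the bounded invariant set. For the Godunov scheme for the complete and barotropic Euler equations, in any dimension, the relative entropy is $O(h)$ with no hypothesis on the numerical solution.

## 1. Known results and what is new

The best a priori estimates I know for first-order finite volume approximations of strong solutions of multidimensional systems are the following. A relative entropy of order $h^{2r}$ corresponds to the rate $h^r$ in $L^2$.

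- For *linear* symmetric systems, Vila and Villedieu [16] prove the rate $h^{1/2}$.
- For nonlinear systems and explicit schemes, Cancès, Mathis and Seguin [2] prove the rate $h^{1/4}$ in space-time $L^2_{\rm loc}$. They assume a bounded invariant set on which $\beta_0\le\eta''\le\beta_1$, and reduce the CFL number by a factor smaller than $\beta_0/\beta_1$.
- Jovanović and Rohde [8] obtain $h^{1/2}$, assuming bounds on the numerical solution and its discrete derivatives (see the accounts in [9, 12]).
- For the semi-discrete Godunov scheme for the complete Euler system, Lukáčová-Medviďová, She and Yuan [9] obtain $h^{1/4}$, assuming that the numerical density is bounded below and the numerical energy above. They obtain $h^{1/2}$ if the total variation is also assumed bounded.
- She, Wang and Zhao [12] treat the barotropic Euler system with an implicit MAC scheme with artificial viscosity, for uniform grids and $W^{2,\infty}$ solutions. Their unconditional bound on the relative energy has order at most $1/2$. It has order $1$ if the numerical solution is assumed bounded.

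Higher rates are known for smooth solutions and pointwise consistent schemes with smooth fluxes [11, 13]. Those proofs deduce an $L^\infty$ bound from a small truncation error. This is unavailable here, since on a general mesh the truncation error does not tend to zero.

This paper proves four results.

1. In the setting of [2], the error is $O(h^{1/2})$ in $L^\infty_tL^2_{\rm loc}$ under the ordinary CFL condition, endpoint included (Theorem 1).
2. A growth condition on the fluxes can replace the bounded invariant set (Theorem 2).
3. The Godunov flux for gas dynamics satisfies this condition, even near vacuum. Its relative entropy is therefore $O(h)$ unconditionally (Theorem 3).
4. These rates are optimal, even for $C^\infty$ solutions (Theorem 4).

Several ideas are borrowed. Relative entropy is due to Dafermos [3] and DiPerna [5], and its temperature-weighted form appears in [3, 9]. The interface condition (I) below comes from [1, 6]. Absorbing consistency errors into numerical dissipation is classical for linear problems [7, 16]. The minimum entropy principle is Tadmor's [14]. The mesh in Theorem 4 adapts an idea of Peterson [10].

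## 2. Setting and results

Let $X=\mathbb R^d$ or $X=\mathbb T^d$, and consider
$$\partial_tu+\sum_{\alpha=1}^d\partial_\alpha f_\alpha(u)=0\quad\text{in }X\times[0,T].\tag{1}$$
The flux $f$, the entropy $\eta$ and the entropy flux $\xi$ are $C^2$ on a convex set of states. As usual, $\xi_\alpha'=\eta'f_\alpha'$, the matrices $\eta''f'_\alpha$ are symmetric, and $\eta''$ is positive definite. Put
$$H(a,b)=\eta(a)-\eta(b)-\eta'(b)\cdot(a-b),$$
$$Q_\alpha(a,b)=\xi_\alpha(a)-\xi_\alpha(b)-\eta'(b)\cdot(f_\alpha(a)-f_\alpha(b)).$$
Both are $O(|a-b|^2)$ on compact convex sets of states.

**Mesh.** A mesh is a locally finite partition of $\mathbb R^d$ into polyhedral cells of diameter at most $h\le1$. It is periodic if $X=\mathbb T^d$. Neighbours $K,L$ share a face $\sigma_{KL}$ with unit normal $\nu_{KL}$ pointing to $L$. We assume only
$$h|\partial K|\le A|K|.\tag{2}$$
The divergence theorem gives $\sum_L|\sigma_{KL}|\nu_{KL}=0$ and $|K|\le h|\partial K|$.

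**Scheme.** Let $t^0=0$ and $t^{n+1}=t^n+\tau_n$. Let $U_K^0$ be the mean of $u(\cdot,0)$ over $K$, and set
$$|K|(U_K^{n+1}-U_K^n)+\tau_n\sum_L|\sigma_{KL}|G_{KL}^n=0,\qquad G^n_{KL}=-G^n_{LK}.\tag{3}$$
Let $U^n$ be the corresponding piecewise constant function, and let $u^h(t)=U^n$ for $t^n\le t<t^{n+1}$. We often omit the index $n$.

Given numerical entropy fluxes $\xi_{KL}=-\xi_{LK}$, put
$$\delta_{KL}=G_{KL}-f(U_K)\cdot\nu_{KL},\qquad \zeta_{KL}=\xi_{KL}-\xi(U_K)\cdot\nu_{KL}.$$
The *interface condition*, for a convex set $\Omega$ and speeds $\lambda_{KL}>0$, is that whenever $U_K,U_L\in\Omega$,
$$U_K-\frac{\delta_{KL}}{\lambda_{KL}}\in\Omega,\qquad \eta\Big(U_K-\frac{\delta_{KL}}{\lambda_{KL}}\Big)\le\eta(U_K)-\frac{\zeta_{KL}}{\lambda_{KL}}.\tag{I}$$

**Theorem 1.** *Let $X=\mathbb R^d$, let the set of states $\Omega$ be compact and convex, and let $u\in W^{1,\infty}(\mathbb R^d\times[0,T];\Omega)$ solve (1). Assume (I) with a constant speed $\lambda$. Take a constant time step $\tau$ with*
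$$\lambda\tau|\partial K|\le|K|\quad\text{for all }K.\tag{4}$$
*Then*
$$\sup_{0\le t\le T}\ \sup_{x_0\in\mathbb R^d}\int e^{-|x-x_0|}\,|u^h-u|^2(x,t)\,dx\le Ch,$$
*where $C$ depends only on $d,T,A,\lambda,\Omega,f,\eta,\xi$ and the Lipschitz constant of $u$.*

The hypotheses of [2] imply these, after passing to the closure of their invariant set. The conclusion of [2] is the bound $C\sqrt h$ for the local space-time integral of $|u^h-u|^2$.

In the next theorem, $\Omega$ may be unbounded and may approach singularities of $f$ and $\eta$. Write $\mathcal N(a)=1+|a|+|\eta(a)|$.

**Theorem 2.** *Let $X=\mathbb T^d$, let the set of states $\mathcal U$ be open and convex, and let $u:\mathbb T^d\times[0,T]\to\mathcal U$ be a Lipschitz solution of (1). Assume (I) for a convex set $\Omega\subset\mathcal U$ containing the values of $u(\cdot,0)$. For some $\kappa\in(0,1)$, assume*
$$\tau_n\sum_L|\sigma_{KL}|\lambda_{KL}^n\le\kappa|K|\quad\text{for all }K,n.\tag{5}$$
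*Assume also $\tau_n\le Bh$ and the following two conditions.*

**(H1)** *For each compact $\mathcal C\subset\mathcal U$, we have $|G_{KL}|+|\xi_{KL}|+\lambda_{KL}+\lambda_{KL}^{-1}\le B_{\mathcal C}$ whenever $U_K,U_L\in\mathcal C$.*

**(H2)** *There is a positive $\Theta\in C^1(\mathcal U)$ such that, for each component $i$ for which $\Theta\,\partial_i\eta$ is not constant,*
$$|f^i(U_K)|\le B\mathcal N(U_K),\qquad |G^i_{KL}|\le B\big(\mathcal N(U_K)+\mathcal N(U_L)\big).$$
*If $\Theta$ is not constant, the same bounds are required of $\xi(U_K)$ and $\xi_{KL}$.*

*Then, whenever $t^n\le T$,*
$$\int_{\mathbb T^d}H\big(U^n,u(t^n)\big)\,dx\le Ch,\qquad \|U^n-u(t^n)\|_{L^1}\le Ch^{1/2}.\tag{6}$$
*The constant depends only on the system and on $u,T,A,\kappa,\Theta,B$ and the $B_{\mathcal C}$.*

If the numerical solution stays in a fixed compact subset of $\mathcal U$, as assumed in [9], then (H2) follows from (H1). In that case (6) gives the rate $h^{1/2}$ in $L^2$ with no total variation hypothesis.

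**Gas dynamics.** Fix $\gamma>1$. Write $\rho,v,p$ for density, velocity and pressure, and put
$$E=\tfrac12\rho|v|^2+\frac p{\gamma-1},\qquad s=\frac{\log(p\rho^{-\gamma})}{\gamma-1},\qquad c=\sqrt{\gamma p/\rho}.$$

- The *complete Euler system* has unknown $(\rho,\rho v,E)$ and flux $(\rho v,\ \rho v\otimes v+pI,\ (E+p)v)$. Here $\mathcal U=\{\rho>0,\ p>0\}$, $\eta=-\rho s$ and $\xi=\eta v$.
- The *barotropic system* consists of the mass and momentum equations with $p=\rho^\gamma$, so $s=0$. Here $\mathcal U=\{\rho>0\}$, $\eta=E$ and $\xi=(E+p)v$.

Let $\mathcal R(\omega)$, with $\omega=x\cdot\nu_{KL}/t$, solve the Riemann problem with data $U_K,U_L$. It may contain vacuum. Let $\Lambda_{KL}$ be the largest modulus of its wave speeds and of the speeds $v\cdot\nu_{KL}\pm c$ of the two data. We use
$$G_{KL}=f(\mathcal R(0\pm))\cdot\nu_{KL}-\mu_{KL}(U_L-U_K),\qquad\lambda_{KL}=\Lambda_{KL}+\mu_{KL},\tag{7}$$
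with arbitrary $\mu_{KL}^n=\mu_{LK}^n\in[0,1]$. The choice $\mu=0$ is Godunov's scheme.

**Theorem 3.** *Let $u:\mathbb T^d\times[0,T]\to\mathcal U$ be a Lipschitz solution of either Euler system. Use the flux (7) and time steps satisfying (5).*

**(a)** *All numerical states belong to $\mathcal U$, and (6) holds whenever $t^n\le T$. The constant depends only on $u,T,d,\gamma,A,\kappa$.*

**(b)** *Suppose each $\tau_n$ is at least a fixed fraction of the largest step allowed by (5). Then $t^n\to\infty$, so that $T$ is reached in finitely many steps, in each of the following cases.*

1. *The system is barotropic and all faces are orthogonal to coordinate axes. Here $\mu=0$ is allowed.*
2. *The system is either of the two, the mesh is arbitrary, and for some $\mu_0>0$ we have $\mu_{KL}^n\ge\mu_0$ whenever $\min(\rho_K^n,\rho_L^n)<\mu_0$.*

In case 2, $\mu_0$ may be arbitrarily small and may depend on $h$. It does not affect the constant in (6), and Godunov's flux need only be changed where a density falls below $\mu_0$.

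Two limitations should be noted. For $\mu=0$ outside case 1, the estimate holds at every computed step, but I do not prove that the times $t^n$ cannot accumulate. Also, the Rusanov flux does not satisfy (H2) near vacuum, so I claim no unconditional Euler result for it.

**Theorem 4.** *There are meshes of $\mathbb T^2$ satisfying (2) with $A=9$ and $h\to0$ with the following property. Let $\rho_0=2+\sin2\pi x_2$. Consider either the upwind scheme for the stationary solution $\rho_0$ of $\partial_t\rho+\partial_1\rho=0$, under (4) with $\lambda=1$, or Godunov's scheme for the stationary solution $(\rho,v,p)=(\rho_0,(1,0),1)$ of the complete Euler system, under (5). Then*
$$\|\rho^n-\rho_0\|_{L^1(\mathbb T^2)}\ge\tfrac1{40}\big(1-e^{-t^n}\big)h^{1/2}.$$

Thus the exponents in Theorems 1–3 cannot be improved.

## 3. A discrete relative entropy identity

The scheme can be written as the first equation below. The second equation defines the entropy dissipation $P_K$:
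$$\begin{aligned}|K|(U_K^{n+1}-U_K^n)&=-\tau_n\sum_L|\sigma_{KL}|\delta_{KL},\\ |K|\big(\eta(U_K^{n+1})-\eta(U_K^n)\big)&=-\tau_n\sum_L|\sigma_{KL}|\zeta_{KL}-\tau_nP_K.\end{aligned}\tag{8}$$
For a function $\varphi(x,t)$, let $\varphi_K^n$ be its mean over $K$ at time $t^n$. Let $\varphi_{KL}^n$ be its mean over $\sigma_{KL}\times(t^n,t^{n+1})$.

Let $w\ge0$ be scalar and $\psi$ vector-valued, both bounded and Lipschitz, and put $\phi=w\psi$. When $X=\mathbb R^d$, the weight and its gradient will decay exponentially and the states and fluxes will be bounded, so all sums converge absolutely. Define
$$F^n=\int_X\big[w(\eta(U^n)-\eta(u))-\phi\cdot(U^n-u)\big](x,t^n)\,dx$$
and, for a state $a$,
$$\begin{aligned}S(a)={}&\partial_tw\,(\eta(a)-\eta(u))+\nabla w\cdot(\xi(a)-\xi(u))\\&-\partial_t\phi\cdot(a-u)-\sum_\alpha\partial_\alpha\phi\cdot(f_\alpha(a)-f_\alpha(u)).\end{aligned}$$

**Lemma 5.** *If $t^{n+1}\le T$, then*
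$$F^{n+1}-F^n=\int_{t^n}^{t^{n+1}}\!\!\int_XS(U^n)+\tau_n\sum_K\Big(\sum_L|\sigma_{KL}|R_{KL}-w_K^{n+1}P_K\Big),$$
*where*
$$R_{KL}=(w_{KL}^n-w_K^{n+1})\zeta_{KL}-(\phi_{KL}^n-\phi_K^{n+1})\cdot\delta_{KL}.$$

*Proof.* Double integrals are over $X\times(t^n,t^{n+1})$. By (8),
$$\int\phi(t^{n+1})\cdot U^{n+1}-\int\phi(t^n)\cdot U^n=\iint\partial_t\phi\cdot U^n-\tau_n\sum_{K,L}|\sigma_{KL}|\phi_K^{n+1}\cdot\delta_{KL}.$$
The divergence theorem and $G_{KL}=-G_{LK}$ give
$$0=\iint\sum_\alpha\partial_\alpha\phi\cdot f_\alpha(U^n)+\tau_n\sum_{K,L}|\sigma_{KL}|\phi_{KL}^n\cdot\delta_{KL}.$$
Add these two identities. The same computation applies to $w,\eta,\xi,\zeta$, with the extra term $-\tau_n\sum_Kw_K^{n+1}P_K$. The Lipschitz solution $u$ satisfies (1) and conserves entropy, so it satisfies both resulting identities without the discrete terms. Subtraction gives the claim. ∎

Let $V=\eta'(u)$. By the symmetry of $\eta''f_\alpha'$,
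$$\partial_tV+\sum_\alpha f_\alpha'(u)^T\partial_\alpha V=0\quad\text{a.e.}\tag{9}$$
Expanding $\phi=w\psi$ gives
$$\begin{aligned}S(a)={}&\partial_tw\,\big[H(a,u)+(V-\psi)\cdot(a-u)\big]\\&+\sum_\alpha\partial_\alpha w\,\big[Q_\alpha(a,u)+(V-\psi)\cdot(f_\alpha(a)-f_\alpha(u))\big]\\&-w\Big[\partial_t\psi+\sum_\alpha f'_\alpha(u)^T\partial_\alpha\psi\Big]\cdot(a-u)\\&-w\sum_\alpha\partial_\alpha\psi\cdot\big[f_\alpha(a)-f_\alpha(u)-f'_\alpha(u)(a-u)\big].\end{aligned}\tag{10}$$

## 4. Proof of Theorem 1

Let $\beta_0>0$ be a lower bound for $\eta''$ on $\Omega$. By (4), $\tau\le h/\lambda$.

At the CFL endpoint, the dissipation controls only the variance of $\delta_{KL}$ over the faces of a cell. We treat the mean of $\delta_{KL}$ separately, by summation by parts in time.

**Step 1: dissipation.** Put
$$\pi_L=\frac{|\sigma_{KL}|}{|\partial K|},\qquad \bar\delta_K=\sum_L\pi_L\delta_{KL},\qquad \theta=\frac{\lambda\tau|\partial K|}{|K|}\le1.$$
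Then
$$U_K^{n+1}=(1-\theta)U_K^n+\theta\sum_L\pi_L\big(U_K^n-\delta_{KL}/\lambda\big).$$
By induction, all states lie in $\Omega$. Uniform convexity and (I) give
$$\eta\Big(\sum_L\pi_L(U_K-\delta_{KL}/\lambda)\Big)\le\eta(U_K)-\sum_L\pi_L\Big(\frac{\zeta_{KL}}\lambda+\frac{\beta_0}{2\lambda^2}|\delta_{KL}-\bar\delta_K|^2\Big).$$
Using convexity once more, we obtain
$$P_K\ge\frac{\beta_0}{2\lambda}\sum_L|\sigma_{KL}|\,|\delta_{KL}-\bar\delta_K|^2.\tag{11}$$

**Step 2: bounds at a face.** Let $q_{KL}=\eta'(U_K)\cdot\delta_{KL}-\zeta_{KL}$. As observed in [2], (I) and uniform convexity imply $q_{KL}\ge\frac{\beta_0}{2\lambda}|\delta_{KL}|^2$. Conservativity gives
$$q_{KL}+q_{LK}=(\eta'(U_K)-\eta'(U_L))\cdot\delta_{KL}+Q(U_K,U_L)\cdot\nu_{KL}.$$
Since $q_{LK}\ge0$, Young's inequality yields
$$|\delta_{KL}|^2+q_{KL}\le C|U_K-U_L|^2.\tag{12}$$
In particular, all numerical fluxes are bounded.

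**Step 3: test functions.** Take $w(x)=e^{-|x-x_0|}$. Its values on a cell and on the neighbouring cells are comparable, and $|w-w_K|\le Chw_K$ on $\overline K$.

Let $\varepsilon=\sqrt h$. Fix a probability density $\chi\in C_c^\infty(\mathbb R^d\times(0,T))$ and set
$$\psi(x,t)=\iint V\big(x+\varepsilon y,\ (1-\varepsilon)t+\varepsilon r\big)\chi(y,r)\,dy\,dr,\qquad0\le t\le T.$$
Since $V$ and $f'_\alpha(u)$ are Lipschitz and (9) holds,
$$|\nabla_{x,t}\psi|\le C,\qquad|\nabla^2_{x,t}\psi|\le\frac C\varepsilon,\qquad|\psi-V|+\Big|\partial_t\psi+\sum_\alpha f'_\alpha(u)^T\partial_\alpha\psi\Big|\le C\varepsilon.\tag{13}$$

Put $\mathcal E^n=\int w|U^n-u(t^n)|^2$ and $e_K^n=U_K^n-u_K^n$. Then $\sum_Kw_K|K||e_K^n|^2\le C\mathcal E^n$. Since
$$F^n=\int w\,\big[H(U^n,u)+(V-\psi)\cdot(U^n-u)\big](x,t^n)\,dx,$$
we have
$$F^n\ge\tfrac{\beta_0}4\mathcal E^n-Ch,\qquad F^0\le Ch.\tag{14}$$
By (10) and (13), $|S(a)|\le Cw(|a-u|^2+h)$. The integral in Lemma 5 is therefore at most $C\tau(\mathcal E^n+h)$.

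**Step 4: face terms.** On $\overline K\times[t^n,t^{n+1}]$,
$$w\psi=w_K\psi+(w-w_K)\psi_K^{n+1}+O(h^2w_K).$$
Hence
$$R_{KL}=(w_{KL}-w_K)(\zeta_{KL}-\psi_K^{n+1}\cdot\delta_{KL})-w_K(\psi_{KL}^n-\psi_K^{n+1})\cdot\delta_{KL}+O(h^2w_K).$$
We have $|U_K-U_L|\le|e_K|+|e_L|+Ch$ and $|\eta'(U_K)-\psi_K^{n+1}|\le C(|e_K|+\sqrt h)$. So (12) gives
$$|\zeta_{KL}-\psi_K^{n+1}\cdot\delta_{KL}|\le q_{KL}+|\eta'(U_K)-\psi_K^{n+1}|\,|\delta_{KL}|\le C(|e_K|^2+|e_L|^2+h).$$
In the second term of $R_{KL}$, write $\delta_{KL}=\bar\delta_K+(\delta_{KL}-\bar\delta_K)$ and use $|\psi_{KL}^n-\psi_K^{n+1}|\le Ch$. Young's inequality gives
$$\begin{aligned}R_{KL}\le{}&-w_K(\psi_{KL}^n-\psi_K^{n+1})\cdot\bar\delta_K+\frac{\beta_0}{2\lambda}w_K|\delta_{KL}-\bar\delta_K|^2\\&+Chw_K(|e_K|^2+|e_L|^2+h).\end{aligned}$$
Insert this into Lemma 5. The first term is rewritten using (8), the second is absorbed by (11), and the third is summed using (2). We obtain
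$$F^{n+1}-F^n\le C\tau(\mathcal E^n+h)+\sum_Kw_K|K|\,(U_K^{n+1}-U_K^n)\cdot g_K^n,\tag{15}$$
where $g_K^n=\sum_L\pi_L\psi_{KL}^n-\psi_K^{n+1}$.

**Step 5: summation by parts.** The vector $g_K^n$ is the mean of $\psi(x,t^n+r)-\psi(y,t^n+\tau)$ over $x\in\partial K$, $y\in K$ and $r\in(0,\tau)$. By (13),
$$|g_K^n|\le Ch,\qquad|g_K^n-g_K^{n-1}|\le C\tau h/\varepsilon=C\tau\sqrt h.$$
Also $|u_K^{n+1}-u_K^n|\le C\tau$ and $|e_K^n|\le C$. So, for $0<t^N\le T$,
$$\begin{aligned}\sum_{n<N}(U_K^{n+1}-U_K^n)\cdot g_K^n&\le Ch+e_K^N\cdot g_K^{N-1}-e_K^0\cdot g_K^0-\sum_{n=1}^{N-1}e_K^n\cdot(g_K^n-g_K^{n-1})\\&\le Ch+C\sum_{n<N}\tau|e_K^n|^2.\end{aligned}$$
Summing (15) and using (14) gives $\mathcal E^N\le Ch+C\sum_{n<N}\tau\mathcal E^n$. The discrete Gronwall lemma yields $\mathcal E^N\le Ch$. Since $u$ is Lipschitz in time, the bound extends to all $t\in[0,T]$. ∎

## 5. Proof of Theorem 2

We use dissipation only at faces where both states are near the range of $u$. At the other faces, the relative entropy itself controls the consistency error.

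**Step 1: coercivity.** Let $\mathcal C_0$ be the convex hull of the range of $u$. It is a compact subset of $\mathcal U$. Choose $r_0>0$ such that its closed $2r_0$-neighbourhood $\mathcal C_2$ lies in $\mathcal U$, and let $\mathcal C_1$ be its closed $r_0$-neighbourhood. For $b\in\mathcal C_0$,
$$\begin{aligned}C^{-1}|a-b|^2\le H(a,b)\le C|a-b|^2&\qquad\text{if }a\in\mathcal C_1,\\ \mathcal N(a)\le CH(a,b)&\qquad\text{if }a\in\mathcal U\setminus\mathcal C_1.\end{aligned}\tag{16}$$
The first line is Taylor's formula. For the second, $|a-b|>r_0$, so convexity gives
$$H(a,b)\ge\frac{|a-b|}{r_0}H\Big(b+r_0\frac{a-b}{|a-b|},\,b\Big)\ge C^{-1}|a-b|.$$
This bounds $1+|a|$. It remains to note that $|\eta(a)|\le H(a,b)+C(1+|a|)$.

Call a face *good* at step $n$ if $U_K^n,U_L^n\in\mathcal C_1$, and *bad* otherwise.

**Step 2: dissipation at each face.** Let $\alpha_L=\tau_n|\sigma_{KL}|\lambda_{KL}/(\kappa|K|)$. By (5), $\sum_L\alpha_L\le1$, and
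$$U_K^{n+1}=\Big(1-\sum_L\alpha_L\Big)U_K^n+\sum_L\alpha_L\Big(U_K^n-\frac{\kappa\,\delta_{KL}}{\lambda_{KL}}\Big).\tag{17}$$
So all states lie in $\Omega$. Jensen's inequality gives $P_K\ge\sum_L|\sigma_{KL}|P_{KL}$, where
$$P_{KL}=-\zeta_{KL}-\frac{\lambda_{KL}}\kappa\Big[\eta\Big(U_K-\frac{\kappa\,\delta_{KL}}{\lambda_{KL}}\Big)-\eta(U_K)\Big].$$
We claim that
$$P_{KL}\ge0\ \text{ on every face},\qquad|\delta_{KL}|^2+|\zeta_{KL}|^2\le CP_{KL}\ \text{ on good faces}.\tag{18}$$

Drop the face indices and put $k(r)=\eta(U_K-r\delta/\lambda)$ for $r\in[0,1]$. By (I), Taylor's formula and $k''\ge0$,
$$\frac P\lambda\ge k(1)-k(0)-\frac{k(\kappa)-k(0)}\kappa\ge\frac{1-\kappa}\kappa\int_0^\kappa rk''(r)\,dr\ge0.$$

On a good face, (H1) bounds $\delta,\zeta,\lambda$ and $\lambda^{-1}$. Hence there is a constant $r_1\in(0,\kappa]$ such that $U_K-r\delta/\lambda\in\mathcal C_2$ for $r\le r_1$. For these $r$ we have $k''(r)\ge C^{-1}|\delta|^2$. Thus $|\delta|^2\le CP$.

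If $|\delta|\le\lambda r_0$, the whole segment lies in $\mathcal C_2$, and the definition of $P$ gives $|\zeta|\le P+C|\delta|$. If $|\delta|>\lambda r_0$, the same inequality holds because $\zeta$ and $\lambda^{-1}$ are bounded. This gives $|\zeta|^2\le CP$ when $P\le1$. When $P>1$, that bound follows from $|\zeta|\le C$. This proves (18).

**Step 3: the error estimate.** Apply Lemma 5 with $w=\Theta(u)$ and $\psi=V$. Then $w\ge w_0>0$ and $F^n=\int wH(U^n,u)(x,t^n)\,dx$. Let $H_K$ be the mean of $H(U_K^n,u(\cdot,t^n))$ over $K$, so that $\sum_K|K|H_K\le CF^n$.

*Bulk term.* Let $t\in(t^n,t^{n+1})$. If $U_K\in\mathcal C_1$, then (9) and (10) give $|S(U_K)|\le C|U_K-u(x,t)|^2$.

If $U_K\notin\mathcal C_1$, the definition of $S$ and (H2) give $|S(U_K)|\le C\mathcal N(U_K)$. Indeed, any flux not controlled by (H2) is multiplied by the derivative of a constant.

In both cases, (16) gives $|S(U_K)|\le CH(U_K,u(x,t^n))+Ch^2$.

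*Good faces.* The differences of means in $R_{KL}$ are $O(h)$, since $\tau_n\le Bh$. By (18),
$$R_{KL}\le Ch\sqrt{P_{KL}}\le w_0P_{KL}+Ch^2.$$

*Bad faces.* Again, the fluxes not controlled by (H2) have coefficient zero. Therefore
$$R_{KL}\le Ch\big(\mathcal N(U_K)+\mathcal N(U_L)\big)\le Ch(H_K+H_L).$$
For the last inequality, use (16) for a state outside $\mathcal C_1$. If the other state is inside $\mathcal C_1$, its $\mathcal N$ is bounded by a constant, and is absorbed because $\mathcal N\ge1$.

Summing with (2), we obtain $F^{n+1}-F^n\le C\tau_n(F^n+h)$. Since $F^0\le Ch^2$, Gronwall's lemma gives $F^n\le Ch$.

Finally, (16) implies $|a-b|\le C\big(\sqrt{H(a,b)}+H(a,b)\big)$. This gives the $L^1$ bound in (6). ∎

## 6. Proof of Theorem 3

Let $\underline s$ be the minimum of $s$ over the initial data, and let $\Omega=\{a\in\mathcal U:s\ge\underline s\}$. This set is convex: it is $\{\eta+\underline s\rho\le0\}$ for the complete system and $\mathcal U$ for the barotropic one. Since $\rho=p^{1/\gamma}e^{-(\gamma-1)s/\gamma}$,
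$$\rho(1+s^2)\le C(1+p)\quad\text{on }\Omega.\tag{19}$$

### 6.1 The Riemann problem

Fix data $a=U_K$ and $b=U_L$ in $\Omega$, and let $\nu=\nu_{KL}$. Write $v^\nu=v\cdot\nu$, and let $v^\perp$ be the tangential velocity. At vacuum, $f$, $\eta$ and $\xi$ are set to zero. We use the following standard description [4, 15].

The function $\mathcal R$ is an entropy solution. It consists of a left wave, a contact discontinuity or a vacuum, and a right wave. Vacuum occurs only between two rarefactions. Otherwise, the two intermediate states have a common pressure $p_*$ and normal velocity $v_*^\nu$.

To the left of the contact or vacuum, $v^\perp=v_a^\perp$, $s\ge s_a$ and $v^\nu\ge\omega$. The left wave is of one of two kinds.

- **Rarefaction.** In the fan, $v^\nu-c=\omega$. The quantities $s$ and $v^\nu+2c/(\gamma-1)$ are constant, while $\rho,p,c$ decrease.
- **Shock.** Its speed $\omega_1$ satisfies $v_*^\nu-c_*<\omega_1<v_a^\nu-c_a$. The ratio $\rho_*/\rho_a>1$ is an increasing function of $p_*/p_a>1$ that depends only on $\gamma$ and the system. Moreover,
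$$v_a^\nu-v_*^\nu=\sqrt{(p_*-p_a)(1/\rho_a-1/\rho_*)}.\tag{20}$$

The right wave is symmetric. In particular, all non-vacuum states of $\mathcal R$ lie in $\Omega$.

The wave speeds are not bounded in terms of $E_a+E_b$. The key point is that the mass, momentum and physical entropy fluxes through the face are.

**Lemma 6.** *With $C$ depending only on $\gamma$ and $\underline s$, the following hold.*

*(i) Every non-vacuum state of $\mathcal R$ satisfies*
$$p\le C(E_a+E_b),\qquad|v^\nu|\le\max(|v_a^\nu|,|v_b^\nu|)+\tfrac2{\gamma-1}\max(c_a,c_b).$$

*(ii) If $Z=\mathcal R(0\pm)$ is not vacuum and $j=\rho_Zv_Z^\nu$, then*
$$-C\sqrt{\rho_bE_b}\le j\le C\sqrt{\rho_aE_a},\qquad|jv_Z|+|js_Z|\le C(1+E_a+E_b).$$

*Proof.* (i) The pressure bound is clear unless $p_*\ge2\max(p_a,p_b)$. In that case both waves are shocks, with compression ratios bounded away from $1$. Adding (20) and its counterpart for the right wave gives
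$$\sqrt{p_*}\,\big(\rho_a^{-1/2}+\rho_b^{-1/2}\big)\le C(v_a^\nu-v_b^\nu)\le C\sqrt{E_a+E_b}\,\big(\rho_a^{-1/2}+\rho_b^{-1/2}\big).$$
This proves the pressure bound.

In a fan, the velocity bound follows from the Riemann invariant. For the intermediate states, it follows from
$$v_b^\nu-\frac{2c_b}{\gamma-1}\le v_*^\nu\le v_a^\nu+\frac{2c_a}{\gamma-1}.$$

(ii) By symmetry, assume that $Z$ lies to the left of the contact or vacuum. Then $j\ge0$. If $Z=a$, then $j\le\rho_a|v_a|$ and $jv_Z^\nu\le2E_a$.

Otherwise $Z$ lies in or behind the left wave, where $v^\nu-c\le\omega$. So $0\le v_Z^\nu\le c_Z$, and hence $jv_Z^\nu\le\gamma p_Z$. For a rarefaction, $j\le\rho_Zc_Z\le\rho_ac_a$. For a shock, $\omega_1\le0$, and the Rankine–Hugoniot condition gives
$$j=\rho_av_a^\nu+\omega_1(\rho_*-\rho_a)\le\rho_a|v_a|.$$

In all cases, $j\le C\sqrt{\rho_aE_a}$ and $jv_Z^\nu\le C(E_a+E_b)$. It follows that $j|v_Z^\perp|=j|v_a^\perp|\le CE_a$. Finally, $|js_Z|\le jv_Z^\nu+\rho_Zs_Z^2$, which is bounded as claimed by (19) and (i). ∎

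### 6.2 Proof of (a)

We verify the hypotheses of Theorem 2, with the conservative entropy flux
$$\xi_{KL}=\tfrac12\big[\xi(\mathcal R(0-))+\xi(\mathcal R(0+))\big]\cdot\nu-\mu_{KL}\big(\eta(b)-\eta(a)\big).$$

**Condition (I).** Let $\delta^0,\zeta^0$ be the values of $\delta,\zeta$ for $\mu=0$. Integrating the self-similar equation and entropy inequality gives
$$W:=\frac1\Lambda\int_{-\Lambda}^0\mathcal R\,d\omega=a-\frac{\delta^0}\Lambda,\qquad\frac1\Lambda\int_{-\Lambda}^0\eta(\mathcal R)\,d\omega\le\eta(a)-\frac{\zeta^0}\Lambda.$$
Any vacuum begins at $v_a^\nu+2c_a/(\gamma-1)>-\Lambda$. So $W=\theta W'$, where $\theta\in(0,1]$ and $W'\in\Omega$ is the mean of the non-vacuum states in $(-\Lambda,0)$.

For both systems, $\theta W'\in\Omega$ and $\eta(\theta W')\le\theta\eta(W')$. For the complete system this follows from $s(\theta W')=s(W')-\log\theta$, and for the barotropic one from $\theta^\gamma\le\theta$. Jensen's inequality now gives $\eta(W)\le\eta(a)-\zeta^0/\Lambda$.

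For general $\mu$, we have
$$a-\frac\delta\lambda=\frac{\Lambda W+\mu b}{\Lambda+\mu},$$
and (I) follows by convexity. By (17), all numerical states lie in $\Omega$.

**The bound on $\tau_n$.** Mass is conserved, so at each step some cell $K$ has density at least the mean initial density. Since $s\ge\underline s$, its sound speed satisfies $c_K\ge C^{-1}$. As $\lambda_{KL}\ge c_K$, condition (5) in this cell gives $\tau_n\le C|K|/|\partial K|\le Ch$.

**Condition (H1).** Let $a,b\in\Omega$ lie in a compact subset of $\mathcal U$. Lemma 6(i) and (19) bound $p$, $v$ and $\rho$ throughout $\mathcal R$. Sound speeds decrease across rarefactions, and $c_*^2\le\gamma p_*/\min(\rho_a,\rho_b)$ behind shocks. So the fluxes and wave speeds are bounded. Also, $\lambda\ge c_a$ is bounded below.

**Condition (H2).** For both systems $E\le\mathcal N$. The mass and momentum components of $f$ are $O(\mathcal N)$. Those of $G_{KL}$ are $O(\mathcal N(a)+\mathcal N(b))$, by Lemma 6 and $\mu\le1$. For the barotropic system, this proves (H2) with $\Theta=1$.

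For the complete system, take the temperature $\Theta=p/\rho$. Then $\Theta\,\partial_E\eta=-1$, so no bound on the energy flux is needed. By (19),
$$|\xi|\le\rho s^2+\rho|v|^2\le C\mathcal N\quad\text{on }\Omega.$$
The bound on $\xi_{KL}$ follows from Lemma 6(ii).

Theorem 2 now gives (a). ∎

### 6.3 Proof of (b)

Fix the mesh. In this subsection, constants may depend on it. Total mass is conserved. Total energy is conserved for the complete system, and is nonincreasing for the barotropic system because $P_K\ge0$. Hence $\rho_K^n+E_K^n\le C$ for all $K$ and $n$.

**Case 1.** Here $c$ is an increasing function of $p$. By Lemma 6(i), the sound speeds in all the Riemann solutions are bounded independently of $n$.

Let $M_n=\max_{K,\alpha}|v_{K,\alpha}^n|$. Since the normals are coordinate directions, Lemma 6(i) shows that every Riemann state at step $n$ lies in the convex cone
$$\{\,|\rho v_\alpha|\le(M_n+C)\rho\ \text{ for all }\alpha\,\}.$$
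By (17) and §6.2, $U_K^{n+1}$ is an average of such states. So $M_{n+1}\le M_n+C$. It follows that $\lambda_{KL}^n\le C(1+n)$ and $\tau_n\ge C^{-1}/(1+n)$. Hence $\sum\tau_n=\infty$.

**Case 2.** Suppose $\sum\tau_n<\infty$. The mass fluxes are bounded by Lemma 6(ii), so each sequence $(\rho_K^n)_n$ converges. Let $\mathcal V$ be the set of cells where the limit is zero.

If $\mathcal V$ is empty, then $s\ge\underline s$ shows that all states remain in a compact subset of $\mathcal U$. By (H1), $\tau_n$ is then bounded below, a contradiction.

So $\mathcal V$ is nonempty. By conservation of mass, it is not the whole mesh. For neighbours $K\in\mathcal V$ and $L\notin\mathcal V$ and all large $n$, the mass flux from $K$ to $L$ is at most
$$C\sqrt{\rho_K^n}-\mu_0(\rho_L^n-\rho_K^n)<0.$$
The mass in $\mathcal V$ is therefore positive and eventually nondecreasing. It cannot tend to zero, which contradicts the definition of $\mathcal V$. ∎

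## 7. Proof of Theorem 4

**The mesh.** Let $M$ be a positive multiple of $6$, and put $\ell=M^{-2}$. Divide $\mathbb T^2$ into $M^2$ columns of width $\ell$ and $M$ horizontal strips of height $1/M=M\ell$. Within each strip:

- cut each even column into $M$ squares;
- cut each odd column into a half-square, $M-1$ squares and another half-square, from bottom to top.

Then (2) holds with $h=\sqrt2\,\ell$ and $A=9$.

**The scheme.** For the transport equation, the upwind flux satisfies (I) with $\Omega=[1,3]$, $\eta=\rho^2$ and $\lambda=1$. For the Euler data, each Riemann solution is a single contact. So $v$ and $p$ remain constant, and $\rho$ follows the same upwind scheme. In both cases $\tau_n\le\ell$, and
$$\rho^{n+1}=\Big(1-\frac{\tau_n}\ell\Big)\rho^n+\frac{\tau_n}\ell\,\Pi\big[\rho^n(x_1-\ell,x_2)\big],$$
where $\Pi$ denotes cell averaging.

**A decaying moment.** Fix one of the $M/6$ strips contained in $\{0\le x_2\le1/6\}$, where $\partial_2\rho_0\ge\pi$. Number the cells of each column of this strip $i=0,1,\dots$ from the bottom. Define $z=0$ outside the strip, and inside it set
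$$z=\cos\frac{\pi(i+1/2)}M\ \text{ in even columns},\qquad z=\cos\frac{\pi i}M\ \text{ in odd columns}.$$
The cosine addition formula gives
$$\Pi\big[z(x_1+\ell,x_2)\big]=\cos\Big(\frac\pi{2M}\Big)\,z$$
on the squares, and the same identity is immediate on the half-squares. Therefore $m_n=\int z\rho^n$ satisfies
$$m_{n+1}=\Big[1-\tau_nM^2\Big(1-\cos\frac\pi{2M}\Big)\Big]m_n.$$
Since $1-\cos y\ge4y^2/\pi^2$ on $[0,\pi/2]$, the bracket lies in $[0,1-\tau_n]$. Hence $|m_n|\le e^{-t^n}|m_0|$.

**The lower bound.** The function $z$ is odd about the midline of the strip and nonnegative below it. It is at least $1/2$ on the lowest quarter of the strip. Pairing symmetric points gives
$$|m_0|=\Big|\int z\rho_0\Big|\ge\frac1{4M}\cdot\frac12\cdot\frac\pi{2M}=\frac\pi{16M^2}.$$
Since $|z|\le1$, the $L^1$ error on the strip is at least $|m_n-m_0|\ge(1-e^{-t^n})|m_0|$. Summing over the $M/6$ strips, we obtain
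$$\|\rho^n-\rho_0\|_{L^1}\ge\frac\pi{96M}\big(1-e^{-t^n}\big)\ge\frac1{40}\big(1-e^{-t^n}\big)h^{1/2}.\qquad∎$$
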